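\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\scrM}{\mathscr M}
\newcommand{\rnabla}{\mathring{\nabla}}
\newcommand{\nh}{\nabla_{\!\calH}}
\newcommand{\nv}{\nabla_{\!\calV}}
\newcommand{\sfGamma}{\mathsf\Gamma}
\newcommand{\dcc}{\mathsf d_{cc}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sech}{sech}

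\title[The optimal exponent in gradient bounds]{The optimal exponent in gradient
bounds for sub-Laplacians of totally geodesic Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35 (53C17, 53C12)}
\keywords{Sub-Riemannian geometry; Heat semigroup; Gradient bounds; Riemannian foliations}

\begin{document}

\begin{abstract}
Let $P_t$ be the heat semigroup of the sub-Laplacian of a complete totally
geodesic Riemannian foliation of codimension $n$, with horizontal Ricci
curvature at least $-K\le0$. Under the hypotheses of the gradient theorem of
Grong and Thalmaier, we prove that $|\nh P_tf|\le Ce^{\lambda t}P_t|\nh f|$ for
every $\lambda>\vartheta_nK$, where $\vartheta_2=\frac14$ and
$\vartheta_n=\frac{n-2}{n-1}$ for $n\ge3$. The number $\vartheta_n$ is optimal in
every codimension. The result includes Riemannian manifolds, where it lowers the
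Bakry--\'Emery exponent $K$.
\end{abstract}

\maketitle

\section{Introduction}
On a complete Riemannian manifold, a lower bound $\Ric\ge-K$ is reflected in the
heat semigroup $P_t=e^{t\Delta}$ through the inequality of Bakry and
\'Emery~\cite{BE85},
\begin{equation}\label{BE}
|\nabla P_tf|\le e^{Kt}P_t|\nabla f|.
\end{equation}
For a sub-Laplacian, one would like the same inequality with the horizontal
gradient $\nh$ on both sides. Already on the Heisenberg group this requires an
additional factor $C>1$ \cite{DM05}, and with such a factor it is a theorem of
H.-Q.~Li~\cite{Li06}. Once a factor is allowed, the exponent is no longer
dictated by small times. The purpose of this paper is to determine it.

We work in the setting of Grong and Thalmaier \cite[Theorem~3.4]{GT16}, which is
recalled in Section~\ref{sec:setting}. The manifold carries a totally geodesic
Riemannian foliation with horizontal bundle $\calH$ of rank $n$ and vertical
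bundle $\calV$. The horizontal Ricci curvature is at least $-K$. The curvature of
$\calH$ is bounded, has a lower bound $m>0$, and its divergence is controlled by
a constant $\scrM$. With our normalization of time, their theorem gives
\[
|\nh P_tf|+|\nv P_tf|^2\le e^{kt}P_t\big(|\nh f|+|\nv f|^2\big)+\frac2k(e^{kt}-1),
\qquad k=\max\{K,\scrM^2\}.
\]
Other bounds with the vertical gradient on the right hand side have been obtained
under various hypotheses in \cite{BKW16,GT19,Bau25,BY26a}. The result closest to
ours is the recent theorem of Baudoin and Yang \cite[Theorem~B]{BY26b}, which
removes the vertical gradient. In the present setting it gives
\begin{equation}\label{qBE}
|\nh P_tf|\le Ce^{Ct}P_t|\nh f|.
\end{equation}
Here the exponent is an unspecified constant that comes from a Li--Yau
inequality, and it depends on all of $n$, $K$, $m$ and $\scrM$. We show that the
correct exponent depends only on $n$ and $K$, and is smaller than the one in
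\eqref{BE}. Put
\[
\vartheta_2=\frac14,\qquad\vartheta_n=\frac{n-2}{n-1}\quad\text{for }n\ge3.
\]

\begin{theorem}\label{th:main}
Let $n\ge2$ and $K\ge0$.
\begin{enumerate}[\rm(a)]
\item Under the assumptions of Section~\textup{\ref{sec:setting}}, for every
$\lambda>\vartheta_nK$ there is a constant $C=C(n,K,m,\scrM,\lambda)$ such that
\begin{equation}\label{main}
|\nh P_tf|\le Ce^{\lambda t}P_t|\nh f|
\end{equation}
for all $t\ge0$ and all bounded smooth functions $f$ with bounded gradient.
\item For $K>0$, there is a foliation satisfying these assumptions on which
\eqref{main} fails for every $\lambda<\vartheta_nK$ and every $C$. If $n\le3$, it
also fails for $\lambda=\vartheta_nK$.
\end{enumerate}
\end{theorem}

No Yang--Mills condition ($\scrM=0$) is needed. In particular, the growth is
subexponential whenever the horizontal Ricci curvature is nonnegative. The case
$\calV=0$ is allowed, and to our knowledge the theorem is new also for Riemannian
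manifolds. We do not know whether $\lambda=\vartheta_nK$ is admissible for $n\ge4$.

Section~\ref{sec:summary} collects the earlier results that we use, among them
\eqref{qBE}. In Section~\ref{sec:nogrowth} we show that the time derivative and
the vertical gradient of $P_tf$ are bounded in terms of $P_t|\nh f|$, up to a
shift in time, without any exponential factor. Growth can therefore only take
place where $P_tf$ is almost harmonic and almost constant along the leaves. There
the refined Kato inequality of Yau~\cite{Yau75} applies to $|\nh P_tf|^\gamma$
for $\gamma>\frac{n-2}{n-1}$. This power, and the example behind part~(b), are
familiar from the work of Li and Wang~\cite{LW01} on the bottom of the spectrum.

To pass from the power $\gamma$ to the first power, we decompose $f$ into
smoothed indicator functions. This produces error terms of the form
$(P_s\chi)^\gamma$, which have to be estimated without loss in the exponent. We
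do so in Section~\ref{sec:entropy} by means of an entropy inequality.
Part~(a) is proved in Section~\ref{sec:proof} and part~(b) in
Section~\ref{sec:examples}.

\subsection{Notations and conventions}
We write $P_t=e^{tL}$, whereas \cite{GT16} uses $e^{tL/2}$. The horizontal and
vertical parts of the gradient are $\nh f$ and $\nv f$. In the notation of
\cite{GT16}, their squared lengths are $\sfGamma^{\mathbf h^*}(f)$ and
$\sfGamma^{\mathbf v^*}(f)$. The space of bounded smooth functions with bounded
gradient is denoted by $\calA$. Constants $C$ may change from line to line. They
depend on $n,K,m,\scrM$ and on auxiliary parameters such as $\lambda,\gamma,\ve$,
but not on functions, sets, points or times, unless this is shown by a subscript.
Since $K$ may be increased slightly in Theorem~\ref{th:main}\,(a), we assume from
now on that $K>0$.

\section{Summary of earlier results}\label{sec:summary}
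\subsection{Totally geodesic Riemannian foliations}\label{sec:setting}
Let $(M,\mathbf g)$ be a complete connected Riemannian manifold with an
orthogonal splitting $TM=\calH\oplus\calV$, where $\calV$ is integrable and
$\calH$ is bracket-generating of rank $n\ge2$. Let $\rnabla$ be the Bott
connection \cite[(2.1)]{GT16}. We assume $\rnabla\mathbf g=0$, which means that
the foliation is Riemannian with totally geodesic leaves. The sub-Laplacian
$L=\tr_\calH\rnabla^2$ is then symmetric with respect to the Riemannian volume.
Let $\calR(X,Y)=\pr_\calV[\pr_\calH X,\pr_\calH Y]$, let $\Ric_\calH$ be the
horizontal Ricci curvature of $\rnabla$, and let $X_1,\dots,X_n$ be a local
orthonormal basis of $\calH$. We assume that for all $X\in\calH$ and $V\in\calV$,
\begin{enumerate}[(i)]
\item $\sum_i|\calR(X,X_i)|^2\le|X|^2$ and
$\sum_{i<j}\langle V,\calR(X_i,X_j)\rangle^2\ge m^2|V|^2$, with $m>0$;
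\item $\Ric_\calH(X,X)\ge-K|X|^2$;
\item $\big|\sum_i\langle V,(\rnabla_{X_i}\calR)(X_i,X)\rangle\big|\le2\scrM|X||V|$.
\end{enumerate}
These are the hypotheses of \cite[Theorem~3.4]{GT16}. If $\calR$ is bounded, the
first inequality in (i) is achieved by rescaling the metric on $\calV$.

\subsection{Bochner formulas}
For $f\in C^\infty(M)$, put $\alpha=\nh f$, $\beta=\nv f$ and
\[
\sfGamma_2(f)=\tfrac12L|\alpha|^2-\langle\alpha,\nh Lf\rangle,\qquad
\sfGamma^\calV_2(f)=\tfrac12L|\beta|^2-\langle\beta,\nv Lf\rangle.
\]
In $\rnabla\alpha$ and $\rnabla\beta$ we differentiate in horizontal directions
only, and we use Hilbert--Schmidt norms. By \cite[Theorem~3.1]{BY26a},
specialized to our setting, we have $\sfGamma_2^\calV(f)=|\rnabla\beta|^2$ and
\[
\sfGamma_2(f)=|\rnabla\alpha|^2+\Ric_\calH(\alpha,\alpha)
+\sum_i\Big(2\langle\rnabla_{X_i}\beta,\calR(X_i,\alpha)\rangle
+\langle\beta,(\rnabla_{X_i}\calR)(X_i,\alpha)\rangle\Big).
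\]
The matrix $\rnabla\alpha$ has trace $Lf$, and its antisymmetric part is
$\frac12\langle\beta,\calR(X_i,X_j)\rangle$. For every $\delta>0$, we obtain
\begin{equation}\label{Bochner}
\sfGamma_2(f)\ge|\rnabla\alpha|^2-(K+\delta)|\alpha|^2
-C_\delta\big(|\rnabla\beta|^2+|\beta|^2\big),\qquad C_\delta\ge1.
\end{equation}
The same formulas give the curvature-dimension inequality
\begin{equation}\label{CD}
\sfGamma_2(f)+\ell\,\sfGamma_2^\calV(f)\ge\tfrac1n(Lf)^2
+(\rho_1-\ell^{-1})|\alpha|^2+\rho_2|\beta|^2,\qquad\ell>0,
\end{equation}
with $\rho_1=-K-4\scrM^2/m^2$ and $\rho_2=m^2/4$. By \cite[Lemma~4.1]{GT16}, we
also have
\begin{equation}\label{comm}
\langle\alpha,\nh|\beta|^2\rangle=\langle\beta,\nv|\alpha|^2\rangle.
\end{equation}

\subsection{The heat semigroup}
The semigroup has a smooth, positive and symmetric kernel $p_t(x,y)$. By
\cite[Theorem~3.4]{GT16}, we have $P_t1=1$, the gradient of $P_tf$ is bounded on
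bounded time intervals for $f\in\calA$, and
\begin{equation}\label{vert}
|\nv P_tf|\le P_t|\nv f|.
\end{equation}
By hypoellipticity, bounded pointwise convergence of initial data implies locally
uniform convergence of all derivatives of the solutions for $t>0$. Since
$\mathbf g$ is complete, there are cut-off functions increasing to $1$ whose
gradients tend uniformly to $0$. Hence \eqref{qBE}, \eqref{vert} and the similar
inequalities below extend from $C_c^\infty(M)$ to $\calA$.

As the diffusion does not explode, It\^o's formula gives the following maximum
principle. If $Y$ and $W$ are bounded and continuous on $[t_1,t_2]\times M$, and
$Y$ is a classical solution of $(\partial_t-L)Y\le W$ for $t>t_1$, then
\begin{equation}\label{MP}
Y_{t_2}\le P_{t_2-t_1}Y_{t_1}+\int_{t_1}^{t_2}P_{t_2-s}W_s\,ds.
\end{equation}

\subsection{The Li--Yau inequality and Gaussian bounds}
The facts above verify the hypotheses of Baudoin and Garofalo
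\cite[Theorem~6.1]{BG17}. This theorem states that if $\phi=\log P_tF$, where
$F\in C_c^\infty(M)$ is nonnegative and not zero, and if $j=1+\frac3{2\rho_2}$,
then
\[
|\nh\phi|^2+\frac{2\rho_2}3t|\nv\phi|^2\le\Big(j-\frac{2\rho_1}3t\Big)\partial_t\phi
+\frac{n\rho_1^2}6t-\frac{n\rho_1j}2+\frac{nj^2}{2t}.
\]
We use it for $t\le1$, and write $P_t=P_1P_{t-1}$ for $t>1$. After approximation,
we find constants $D,N\ge1$ such that
\begin{equation}\label{LY}
\frac{|\nh F_t|^2+(t\wedge1)|\nv F_t|^2}{F_t}
\le D\Big(\partial_tF_t+\frac N{t\wedge1}F_t\Big),\qquad t>0,
\end{equation}
both for $F_t=p_t(\cdot,y)$ and for $F_t=P_tF$ with $F\ge0$ bounded. In
particular, the right hand side is nonnegative, so that
\begin{equation}\label{Harnack}
F_s\le e^{2N(t-s)}F_t,\qquad\tfrac12\le s\le t.
\end{equation}

Let $\dcc$ be the Carnot--Carath\'eodory distance, and let $V(x,r)$ be the volume
of its ball $B(x,r)$. By \cite[Theorems~A and~B]{BY26b}, the inequality
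\eqref{LY} for the kernel implies \eqref{qBE}, the bound
$V(x,R)\le C(R/r)^Ce^{CR}V(x,r)$ for $0<r\le R$, and
\[
C^{-1}e^{-Ct-C\dcc(x,y)^2/t}\le p_t(x,y)\sqrt{V(x,\sqrt t)V(y,\sqrt t)}
\le Ce^{Ct-\dcc(x,y)^2/(5t)}.
\]
The last two estimates are needed only through the following consequence.

\begin{lemma}\label{lem:tails}
There is a constant $b_0$ such that the following holds for all $S\ge1$.
\begin{enumerate}[\rm(a)]
\item Given $b\ge b_0$ and $c>0$, there is an $R$, independent of $S$, such that
$p_S(x,y)\le e^{-cS}p_{bS}(x,y)$ whenever $\dcc(x,y)\ge RS$.
\item If $0<r\le1$ and $\dcc(x,y)\le RS$, then $P_S1_{B(y,r)}(x)\ge e^{-C_{R,r}S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $d=\dcc(x,y)$, we have $p_S/p_{bS}\le\exp(C_bS-d^2/(5S)+Cd^2/(bS))$. This
gives (a) with $b_0=10C$. For (b), integrate the lower Gaussian bound over
$z\in B(y,r)$, and note that $V(x,\sqrt S)$ and $V(z,\sqrt S)$ are at most
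$V(y,(R+2)S)\le e^{C_{R,r}S}V(y,r)$.
\end{proof}

\section{Estimates without exponential growth}\label{sec:nogrowth}
\subsection{Derivatives of the kernel}
\begin{lemma}\label{lem:kernel}
For $t\ge1$, we have $|\partial_tp_t|+|\nh p_t|+|\nv p_t|\le Cp_{t+1}$.
\end{lemma}

\begin{proof}
The function $w_t=\partial_tp_t+2Np_t$ is nonnegative for $t\ge\frac12$, and
$w_t=P_{t-1/2}w_{1/2}$. Applying \eqref{Harnack} to the kernel of $P_{t-1/2}$, we
get $w_t\le C\int_t^{t+1}w_s\,ds\le Cp_{t+1}$ for $t\ge1$. This bounds
$\partial_tp_t$, and the gradients are then bounded by \eqref{LY}.
\end{proof}

The same proof works for $0<t<1$ with a constant depending on $t$. This justifies
differentiation under the integral sign for bounded data.

\begin{lemma}\label{lem:shift}
Let $f\in\calA$. Then
\begin{enumerate}[\rm(a)]
\item $|LP_tf|\le CP_{t+1}|\nh f|$ for $t\ge1$;
\item $|\nh P_tf-\nh P_sf|\le Ce^{2N(t-s)}P_t|\nh f|$ for $2\le s\le t$;
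\item $P_t|f-P_2f|\le CP_{t+3}|\nh f|$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f$ has compact support. Then
\begin{equation}\label{parts}
LP_tf(x)=-\int_M\langle\nh^yp_t(x,y),\nh f(y)\rangle\,dy,
\end{equation}
and (a) follows from Lemma~\ref{lem:kernel}.

For (b), let $r\ge2$ and $\tau=r/2$. The Cauchy--Schwarz inequality and
\eqref{LY} give
\begin{align*}
|\nh^x\nh^yp_r(x,y)|
&\le\Big(\int\frac{|\nh^xp_\tau(x,z)|^2}{p_\tau(x,z)}p_\tau(z,y)\,dz\Big)^{\frac12}
\Big(\int p_\tau(x,z)\frac{|\nh^yp_\tau(z,y)|^2}{p_\tau(z,y)}\,dz\Big)^{\frac12}\\
&\le D(\partial_rp_r+Np_r)(x,y).
\end{align*}
By \eqref{Harnack}, the integral of the last expression over $r\in[s,t]$ is at
most $Ce^{2N(t-s)}p_t(x,y)$. Now differentiate \eqref{parts} in $x$ and integrate
in time.

For (c), we adapt an argument of Ledoux~\cite{Led94}. Fix $x$, and let
$h\in C_c^\infty(M)$ satisfy $|h|\le p_t(x,\cdot)$. Then
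\[
\int_Mh\,(f-P_2f)=\int_0^2\int_M\langle\nh P_sh,\nh f\rangle\,ds.
\]
By the Cauchy--Schwarz inequality, \eqref{LY}, \eqref{Harnack} and
Lemma~\ref{lem:kernel},
\[
|\nh P_sh|^2\le Dp_{t+s}\Big(\partial_tp_{t+s}+\frac N{s\wedge1}p_{t+s}\Big)
\le\frac Cs\,p_{t+3}^2,\qquad0<s\le2,
\]
where the kernels are evaluated at $(x,\cdot)$. Integrate in $s$ and take the
supremum over~$h$.
\end{proof}

\subsection{Level sets}
For a Borel set $\Omega\subseteq M$, define
\[
\omega_\Omega=P_11_\Omega,\qquad
q_\Omega=|1_\Omega-P_21_\Omega|=1_\Omega P_21_{\Omega^c}+1_{\Omega^c}P_21_\Omega.
\]
Applying \eqref{Harnack} and Lemma~\ref{lem:kernel} to both $1_\Omega$ and
$1_{\Omega^c}$, we obtain
\begin{equation}\label{omega}
|1_\Omega-\omega_\Omega|+|\nh\omega_\Omega|+|\nv\omega_\Omega|\le Cq_\Omega\le C.
\end{equation}

\begin{lemma}\label{lem:coarea}
Let $f\in\calA$ and $\Omega_r=\{f>r\}$. For $t\ge1$,
\begin{equation}\label{coarea}
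\int_{\mathbb R}P_tq_{\Omega_r}\,dr\le CP_{t+3}|\nh f|,\qquad
\int_{\mathbb R}|\nv\omega_{\Omega_r}|\,dr\le P_1|\nv f|.
\end{equation}
Furthermore,
\begin{equation}\label{vertH}
|\nv P_sf|\le CP_{s+2}|\nh f|,\qquad s\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$
on $[1,\infty)$. The functions $f_{r,j}=\zeta(j(f-r))$ converge boundedly to
$1_{\Omega_r}$ as $j\to\infty$. They satisfy $\int|\nh f_{r,j}|\,dr=|\nh f|$, and
similarly for $\nv$. Apply Lemma~\ref{lem:shift}\,(c) and \eqref{vert} to
$f_{r,j}$, integrate in $r$ and use Fatou's lemma. This gives \eqref{coarea}.

Next, $dP_sf=\int dP_s1_{\Omega_r}\,dr$ by Fubini's theorem. Since
$|\nv P_s1_{\Omega_r}|\le CP_{s-1}q_{\Omega_r}$ by \eqref{vert} and
\eqref{omega}, the bound \eqref{vertH} follows from \eqref{coarea}.
\end{proof}

\section{Entropy and comparison of different times}\label{sec:entropy}
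Throughout this section, $A\ge2$ and $\chi$ is a smooth function with
\begin{equation}\label{chi}
e^{-A}\le\chi\le1,\qquad|\nh\log\chi|+|\nv\log\chi|\le A.
\end{equation}
The constants $C$ do not depend on $A$. We write
$\Ent_t(\chi)=P_t(\chi\log\chi)-P_t\chi\log P_t\chi\ge0$.

\subsection{An entropy inequality}
The next result is an integrated form of the Li--Yau inequality in the version of
Davies~\cite{Dav89}. It is essential that the constant contains $n-1$ rather than
$n$, and that the vertical terms are kept separate.

\begin{proposition}\label{prop:entropy}
Let $\ve>0$ and let $I\subset(0,1)$ be compact. There are constants $t_0>0$ and
$C$ such that for all $a\in I$ and $t\ge1$,
\[
\frac{a\Ent_t(\chi)}{t+t_0}\le\partial_tP_t\chi
+\Big(\frac{(n-1)K}{4(1-a)}+\ve+\frac{C\log A}{t+t_0}\Big)P_t\chi
+CA\,P_t|\nv\log\chi|.
\]
\end{proposition}

\begin{proof}
All constants below are uniform in $a\in I$. Put $F_t=P_t\chi$, $\phi=\log F$,
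$\alpha=\nh\phi$, $\beta=\nv\phi$, $G=|\alpha|^2$ and $E=\partial_t\phi=L\phi+G$.
The operator $\calL=L+2\langle\alpha,\nh\,\cdot\,\rangle-\partial_t$ satisfies
$(L-\partial_t)(FY)=F\calL Y$. Using \eqref{comm}, we have
\[
\calL E=0,\qquad\calL G=2\sfGamma_2(\phi),\qquad\calL|\beta|^2=2|\rnabla\beta|^2.
\]
For $t\ge1$, the inequality \eqref{LY} reads $G+|\beta|^2\le D(E+N)$. Define
\[
c_a=\frac{(n-1)K}{4(1-a)},\qquad\Theta=aG-E,\qquad Z=-L\phi=\Theta+(1-a)G.
\]

\emph{Step 1: a lower bound for $\calL\Theta$.}
Let $U$ be the set of points in $[1,\infty)\times M$ where $\Theta\ge c_a+\ve/2$.
On $U$ we have $Z\ge\Theta\ge\ve/2$ and
\[
Z^2\ge4(1-a)\Theta G\ge\big((n-1)K+2(1-a)\ve\big)G.
\]
We can therefore fix $0<\delta<\frac1{2n}$ such that
\begin{equation}\label{gap}
\frac{1-\delta}{n-1}Z^2-(K+\delta)G\ge\delta Z^2\quad\text{on }U.
\end{equation}
Let $U_0=U\cap\{Z^2\le2n(K+1)G\}$. On $U\setminus U_0$, the bound
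$|\rnabla\alpha|^2\ge Z^2/n$ gives $|\rnabla\alpha|^2-(K+\delta)G\ge\delta Z^2$.

On $U_0$ we have $(1-a)G\le Z$, so $Z$, $\Theta$, $G$ and $|E|$ are bounded
there. Moreover, $G$ is bounded away from zero. Put $\nu=\alpha/|\alpha|$ and
$\sigma=\langle\rnabla_\nu\alpha,\nu\rangle$. Since
$2a\sqrt G\,\sigma=\langle\nh\Theta+\nh E,\nu\rangle$, we have
$\sigma^2\le C(|\nh\Theta|^2+|\nh E|^2)$ on $U_0$. In an orthonormal basis that
starts with $\nu$, the remaining $n-1$ diagonal entries of $\rnabla\alpha$ add up
to $-Z-\sigma$. Hence
\[
|\rnabla\alpha|^2\ge\frac{(Z+\sigma)^2}{n-1}
\ge\frac{1-\delta}{n-1}Z^2-\frac{\sigma^2}\delta.
\]
Combining this with \eqref{gap} and \eqref{Bochner}, we obtain on all of $U$
\begin{equation}\label{LTheta}
\calL\Theta\ge\frac\Theta{C_1}-C_11_{U_0}\big(|\nh\Theta|^2+|\nh E|^2\big)
-C_1\big(|\rnabla\beta|^2+|\beta|^2\big).
\end{equation}
We choose $C_1$ so large that also $C_1\ge c_a+\ve$, and $\Theta\le C_1$ on $U_0$.

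\emph{Step 2: absorbing the gradient terms.}
Let $\psi$ be a convex $C^2$ function with bounded derivative, which vanishes on
$(-\infty,c_a+\ve/2]$ and satisfies
\[
\psi'(r)=C_2(r-c_a-\ve/2)_+^2\,e^{C_1r}\quad\text{for }r\le C_1.
\]
Then $\psi''\ge C_1\psi'$ on $(-\infty,C_1]$. For $C_2$ large, we also have
$\psi'\ge C_1$ on $[c_a+\ve,\infty)$. From \eqref{LTheta} we get, everywhere on
$[1,\infty)\times M$,
\[
\calL\psi(\Theta)\ge\Theta-c_a-\ve
-C\big(1_{U_0}|\nh E|^2+|\rnabla\beta|^2+|\beta|^2\big).
\]
Now $\calL(E+N+1)^{-1}=2(E+N+1)^{-3}|\nh E|^2$, and $E$ is bounded on $U_0$. For
$C_3$ large, the function $Y=\psi(\Theta)+C_3\big((E+N+1)^{-1}+|\beta|^2\big)$
therefore satisfies
\begin{equation}\label{LY2}
\calL Y\ge aG-E-c_a-\ve-C|\beta|^2,\qquad0\le Y\le C(E+N+1).
\end{equation}

\emph{Step 3: integration.}
Applying \eqref{MP} to $\pm F\log F$ gives
\begin{equation}\label{entid}
\Ent_t(\chi)=\int_0^tP_{t-s}(F_sG_s)\,ds.
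\end{equation}
We have $P_{t-s}(F_sE_s)=\partial_tF_t$. By \eqref{vert} and the Cauchy--Schwarz
inequality,
\[
P_{t-s}(F_s|\beta_s|^2)\le P_t(\chi|\nv\log\chi|^2)\le A\,P_t|\nv\log\chi|.
\]
By Lemma~\ref{lem:kernel}, the functions $FY$, $FG$, $FE$ and $F|\beta|^2$ are
bounded on $[1,t]\times M$. Hence \eqref{MP} applies to $FY$, and \eqref{LY2}
yields
\begin{multline*}
a\int_1^tP_{t-s}(F_sG_s)\,ds\le(t-1)\big(\partial_tF_t+(c_a+\ve)F_t\big)\\
+C\big(\partial_tF_t+(N+1)F_t\big)+CtA\,P_t|\nv\log\chi|.
\end{multline*}
For $s\le A^{-2}$, we have $G_s\le CA^2$ by \eqref{qBE} and \eqref{chi}. For
$A^{-2}\le s\le1$, we use \eqref{LY}. Together they give
\[
\int_0^1P_{t-s}(F_sG_s)\,ds\le D(\partial_tF_t+NF_t)+C(\log A)F_t.
\]
Add the two estimates. As $\partial_tF_t+NF_t\ge0$, its coefficient may be raised
to a constant $t_0+1$ that is independent of $a$. Division by $t+t_0$ completes
the proof.
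\end{proof}

\subsection{Comparison of different times}
We now differentiate along a curve of exponents. This is the method of
Gross~\cite{Gro75}, used with two different times as in \cite{BBG12}.

\begin{corollary}\label{cor:compare}
In both statements below, $C_{A,t}$ is increasing in $t$.
\begin{enumerate}[\rm(a)]
\item Let $n\ge3$ and $\vartheta_n<\gamma<1$. There are constants $t_0>0$ and $C$
such that if $s\ge1$ and $t+t_0=(s+t_0)/(2\gamma-1)$, then
\[
(P_s\chi)^\gamma\le A^Ce^{\gamma Kt}P_t\chi^\gamma+C_{A,t}P_t|\nv\log\chi|.
\]
\item Let $\mu>(n-1)K/4$. For $1\le s\le t$,
\[
P_s\chi\le Ct^{C\log A}e^{\mu t}P_t\chi+C_{A,t}P_t|\nv\log\chi|.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Write $W_\tau=P_\tau|\nv\log\chi|$.

(a) Note that $\gamma>\frac12$ and $(1-\gamma)(n-1)<1$. We use
Proposition~\ref{prop:entropy} with $I=[1-\frac1{2\gamma},\frac12]$ and
$\ve=\gamma K\big(1-(1-\gamma)(n-1)\big)$. For $s\le\tau\le t$, define
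\[
\theta(\tau)=\frac12\Big(1+\frac{s+t_0}{\tau+t_0}\Big),\qquad
a(\tau)=1-\frac1{2\theta(\tau)},\qquad
\Lambda(\tau)=\frac1{\theta(\tau)}\log P_\tau\chi^{\theta(\tau)}.
\]
Then $\theta(s)=1$, $\theta(t)=\gamma$, $a\in I$ and
$\theta'/\theta=-a/(\tau+t_0)$. Each $\chi^\theta$ satisfies \eqref{chi}. Since
$P_\tau\chi^\theta\ge e^{-A}$ and $c_a=(n-1)K\theta/2$, the proposition gives
\begin{align*}
\Lambda'&=\frac1{\theta P_\tau\chi^\theta}
\Big(LP_\tau\chi^\theta-\frac{a\Ent_\tau(\chi^\theta)}{\tau+t_0}\Big)\\
&\ge-\frac{(n-1)K}2-\frac1\gamma\Big(\ve+\frac{C\log A}{\tau+t_0}+CAe^AW_\tau\Big).
\end{align*}
Integrate from $s$ to $t$ and multiply by $\gamma$. We have
$t-s=2(1-\gamma)(t+t_0)$, and $W_\tau\le e^{2Nt}W_t$ by \eqref{Harnack}. By the
choice of $\ve$,
\[
\gamma\log P_s\chi\le\log P_t\chi^\gamma+\gamma Kt+C\log A+C_{A,t}W_t.
\]
At points where $C_{A,t}W_t\le1$, this is the claim. At all other points the
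claim is trivial, since $P_s\chi\le1$.

(b) Choose $a$ and $\ve$ so small that $c_a+\ve\le\mu$. As $\Ent_\tau(\chi)\ge0$,
the proposition gives
$\partial_\tau\log P_\tau\chi\ge-\mu-C\tau^{-1}\log A-CAe^AW_\tau$. Integrate,
and conclude as in (a).
\end{proof}

\section{The gradient bound}\label{sec:proof}
\subsection{A bound for a power of the gradient}
\begin{lemma}\label{lem:Kato}
Let $n\ge3$, $\vartheta_n<\gamma<1$ and $\mu>\gamma K$. Let $f\in\calA$, and let
$\chi>0$ be a bounded continuous function with $|\nh f|+|\nv f|\le\chi$. Put
$F_t=P_{t+1}\chi$. Then for $S\ge1$,
\[
|\nh P_Sf|^\gamma\le CF_S^\gamma+C\int_1^Se^{\mu(S-s)}P_{S-s}(F_s^\gamma)\,ds.
\]
\end{lemma}

\begin{proof}
Let $u=P_tf$, $\alpha=\nh u$ and $\beta=\nv u$. Fix $\delta>0$ with
$\gamma(K+3\delta)\le\mu$, let $\ell=2C_\delta$ with $C_\delta$ as in
\eqref{Bochner}, and put
\[
w^2=|\alpha|^2+\ell|\beta|^2,\qquad
Q^2=|\rnabla\alpha|^2+\tfrac\ell2|\rnabla\beta|^2.
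\]
Consider a point where $w>0$ and
\begin{equation}\label{small}
|Lu|+\sqrt\ell\,|\beta|\le\kappa w,
\end{equation}
for a small $\kappa>0$ to be chosen. If $\kappa^2\le2\delta$, then
\eqref{Bochner} gives
\[
\tfrac12(L-\partial_t)w^2\ge Q^2-(K+2\delta)w^2.
\]
A trace-free symmetric $n\times n$ matrix has operator norm at most
$\sqrt{(n-1)/n}$ times its Hilbert--Schmidt norm. The trace and the antisymmetric
part of $\rnabla\alpha$ are bounded by $C\kappa w$. Consequently,
\[
|\nh w|\le\sqrt{\tfrac{n-1}n}\,|\rnabla\alpha|+\kappa\sqrt\ell\,|\rnabla\beta|+C\kappa w
\le\big(\tfrac{n-1}n+2\kappa^2\big)^{1/2}Q+C\kappa w.
\]
The condition $\gamma>\vartheta_n$ means that $(2-\gamma)\frac{n-1}n<1$. We can
thus fix $\kappa$ so small that $(2-\gamma)|\nh w|^2\le Q^2+\delta w^2$. At the
point under consideration, we then have
\begin{equation}\label{subsol}
(L-\partial_t)w^\gamma
=\gamma w^{\gamma-2}\Big(\tfrac12(L-\partial_t)w^2-(2-\gamma)|\nh w|^2\Big)
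\ge-\mu w^\gamma.
\end{equation}

By Lemma~\ref{lem:shift}\,(a), \eqref{vert} and \eqref{Harnack}, we have
$|Lu|+|\beta|\le CF$ for $t\ge1$. By \eqref{qBE}, we also have $w\le CF$ at
$t=1$. Hence there is a constant $C_0$ such that the bounded function
\[
Z=e^{-\mu t}\big(w^\gamma-C_0F^\gamma\big),\qquad1\le t\le S,
\]
is nonpositive at $t=1$, and \eqref{small} holds wherever $Z>0$. Since
$(\partial_t-L)F^\gamma\ge0$, the inequality \eqref{subsol} gives
\[
(\partial_t-L)Z\le\mu C_0e^{-\mu t}F^\gamma\quad\text{on }\{Z>0\}.
\]
Let $\psi$ be smooth and convex, vanishing near $(-\infty,0]$, with
$0\le\psi'\le1$. Then $\psi(Z)$ satisfies the same inequality everywhere. Apply
\eqref{MP} to $\psi(Z)$, and let $\psi(r)$ increase to $\max\{r,0\}$.
\end{proof}

\subsection{Indicator functions}
In the next estimate, the coefficient of the vertical term may be arbitrarily
large. This will cause no harm because of \eqref{vertH}.

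\begin{proposition}\label{prop:block}
Let $\lambda'>\vartheta_nK$. There are an integer $b\ge2$ and a constant $C$ such
that for every integer $S\ge2$ and every Borel set $\Omega$,
\[
|\nh P_S1_\Omega|\le C\sum_{k=S}^{bS}e^{\lambda'k}P_kq_\Omega+C_SP_{bS}|\nv\omega_\Omega|.
\]
\end{proposition}

\begin{proof}
Write $\omega=\omega_\Omega$, $q=q_\Omega$ and
$\Sigma=\{\frac14\le\omega\le\frac34\}$. Fix smooth functions
$\eta,\xi\colon[0,1]\to[0,1]$ as follows. The function $\eta$ equals $0$ on
$[0,\frac13]$ and $1$ on $[\frac23,1]$. The function $\xi$ equals $0$ on
$[\frac13,\frac23]$ and $1$ outside $[\frac14,\frac34]$. For a constant $B\ge1$
to be chosen, put
\[
f=\eta(\omega),\qquad\chi=e^{-BS\xi(\omega)}.
\]
By \eqref{omega}, the function $\chi$ satisfies \eqref{chi} with $A=CBS$, and
\begin{gather*}
|1_\Omega-f|+1_\Sigma\le Cq,\qquad|\nh f|+|\nv f|\le C\min\{1_\Sigma,\chi\},\\
\chi^{1/2}\le1_\Sigma+e^{-BS/2},\qquad|\nv\log\chi|\le CBS|\nv\omega|.
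\end{gather*}
Lemma~\ref{lem:kernel} gives $|\nh P_S(1_\Omega-f)|\le CP_{S+1}q$, so it remains
to estimate $|\nh P_Sf|$.

\emph{Step 1.}
We claim that for some integer $b\ge\max\{b_0,2\}$, independent of $B$ and $S$,
\begin{equation}\label{claim}
|\nh P_Sf|\le C_B\sum_{k=S}^{bS}e^{\lambda'k}P_k\chi^{1/2}+C_{B,S}P_{bS}|\nv\omega|.
\end{equation}

Suppose first that $n\ge3$. Choose $\gamma\in(\vartheta_n,1)$ and $\mu$ with
$\gamma K<\mu<\lambda'$. Since $0\le f\le1$, Lemma~\ref{lem:kernel} shows that
$|\nh P_Sf|\le C$, and hence $|\nh P_Sf|\le C|\nh P_Sf|^\gamma$. We apply
Lemma~\ref{lem:Kato}, with a constant multiple of $\chi$, and then estimate
$(P_{s+1}\chi)^\gamma$ by Corollary~\ref{cor:compare}\,(a). With
\[
\tau(s)=S-s+\frac{s+1+t_0}{2\gamma-1}-t_0,\qquad1\le s\le S,
\]
this gives
\[
e^{\mu(S-s)}P_{S-s}\big((P_{s+1}\chi)^\gamma\big)
\le A^Ce^{\mu\tau(s)}P_{\tau(s)}\chi^\gamma+C_{B,S}P_{\tau(s)}|\nv\omega|.
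\]
We have $S\le\tau(s)\le bS$ as soon as $b\ge(2+t_0)/(2\gamma-1)$. By
\eqref{Harnack}, we may round $\tau(s)$ up to an integer in the first term and
replace it by $bS$ in the second. Since $\chi^\gamma\le\chi^{1/2}$ and
$SA^C\le C_Be^{(\lambda'-\mu)S}$, the claim follows.

If $n=2$, choose $K/4<\mu<\lambda'$. By \eqref{qBE},
Lemma~\ref{lem:shift}\,(b) and Corollary~\ref{cor:compare}\,(b),
\[
|\nh P_Sf|\le C\sum_{j=2}^SP_j\chi
\le CS^{1+C\log A}e^{\mu S}P_S\chi+C_{B,S}P_S|\nv\omega|.
\]
As $S^{1+C\log A}\le C_Be^{(\lambda'-\mu)S}$, we obtain \eqref{claim} again.

\emph{Step 2.}
Let $x\in M$. By \eqref{qBE}, we have $|\nh P_Sf|\le Ce^{CS}P_S1_\Sigma$.
Lemma~\ref{lem:tails}\,(a) therefore provides an $R$, independent of $B$ and $S$,
such that
\[
|\nh P_Sf|(x)\le CP_{bS}1_\Sigma(x)\le CP_{bS}q(x)
\]
if $\Sigma$ does not meet $B(x,RS)$. In this case we are done.

Otherwise, let $y\in\Sigma\cap B(x,RS)$. By \eqref{omega}, we have
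$\frac15\le\omega\le\frac45$ on a ball of fixed radius around $y$, and hence
$q\ge C^{-1}$ on this ball. Lemma~\ref{lem:tails}\,(b) gives
$P_Sq(x)\ge e^{-C_4S}$, with $C_4$ independent of $B$ and $S$. Now choose
$B=2(\lambda'b+C_4+1)$. Then
\[
\sum_{k=S}^{bS}e^{\lambda'k}e^{-BS/2}\le bSe^{-S}e^{-C_4S}\le bP_Sq(x).
\]
Inserting $\chi^{1/2}\le Cq+e^{-BS/2}$ into \eqref{claim} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}\,(a)}
Choose $\vartheta_nK<\lambda'<\lambda$. We apply Proposition~\ref{prop:block} to
the sets $\{f>r\}$ and integrate in $r$. By \eqref{coarea}, every $f\in\calA$
satisfies
\begin{equation}\label{block}
|\nh P_Sf|\le\sum_{k=S}^{bS}w_kP_{k+3}|\nh f|+C_SP_{bS+1}|\nv f|,
\qquad w_k=Ce^{\lambda'k}.
\end{equation}
Fix $S$ so large that $\sum_{k\ge S}w_ke^{-\lambda(k+3)}\le\frac12$. From now on,
constants may depend on this $S$.

Let $f\in\calA$, and write $g_t=|\nh P_tf|$ and $H_t=P_t|\nh f|$. For
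$t\ge bS+5$, put $s=t-bS-3\ge2$ and apply \eqref{block} to $P_sf\in\calA$. By
\eqref{vertH}, the vertical term is at most $CP_{bS+1}H_{s+2}=CH_t$. By
Lemma~\ref{lem:shift}\,(b),
\[
g_t\le g_{s+S}+CH_t,\qquad g_s\le g_{t-k-3}+CH_{t-k-3}\quad\text{for }S\le k\le bS.
\]
We conclude that
\begin{equation}\label{renewal}
g_t\le\sum_{k=S}^{bS}w_kP_{k+3}\,g_{t-k-3}+C_5H_t,\qquad t\ge bS+5.
\end{equation}
By \eqref{qBE}, there is a constant $C_6\ge2C_5$ such that
$g_t\le C_6e^{\lambda t}H_t$ for $t\le bS+5$. If $t>bS+5$ and this bound holds up
to time $t-1$, then \eqref{renewal} gives
\[
g_t\le\big(\tfrac12C_6e^{\lambda t}+C_5\big)H_t\le C_6e^{\lambda t}H_t.
\]
The theorem follows by induction.\qed

\section{Examples and comments}\label{sec:examples}
\subsection{Proof of Theorem~\ref{th:main}\,(b)}
By scaling, we may take $K=n-1$. Let $M$ be the bundle of oriented orthonormal
frames of the hyperbolic space $\mathbb H^n$. Let $\calH$ be given by the
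Levi-Civita connection, and give the fibers a bi-invariant metric. The resulting
metric is complete and the fibers are totally geodesic. The map
$\calR\colon\bigwedge^2\calH\to\calV$ is a nonzero constant multiple of an
isometry, so (i) holds after rescaling the fibers. We have $\Ric_\calH=-(n-1)$,
and (iii) holds by homogeneity. On functions lifted from $\mathbb H^n$, the
operator $L$ acts as the Laplacian.

Let $r$ be the signed distance to a totally geodesic hyperplane, so that $L$ acts
on functions of $r$ as $\partial_r^2+(n-1)\tanh r\,\partial_r$. Define
\[
f=\int_0^r\sech^{n-1}s\,ds,\qquad\varphi=\sech^jr,\qquad j=\max\{n-2,\tfrac12\}.
\]
Then $f\in\calA$ and $Lf=0$, so $P_tf=f$. Furthermore, $|\nh f|\le\varphi$ and
\[
L\varphi=-j\big(\sech^2r+(n-1-j)\tanh^2r\big)\varphi\le-\vartheta_nK\varphi.
\]
At points with $r=0$, the maximum principle \eqref{MP} therefore gives
\[
|\nh P_tf|=1,\qquad P_t|\nh f|\le e^{-\vartheta_nKt}.
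\]
This rules out $\lambda<\vartheta_nK$.

For $n=3$, we have $L(\psi\sech r)=(\psi''-\psi)\sech r$ for every function
$\psi$ of $r$. At $r=0$, it follows that
$e^tP_t|\nh f|=(e^{t\partial_r^2}\sech)(0)$, which tends to $0$. For $n=2$, we
have $L\varphi=-\frac14\varphi-\frac14\sech^{5/2}r$, and hence
$\int_0^\infty e^{t/4}P_t(\sech^{5/2}r)\,dt\le4$. Since
$|\nh f|=\varphi^{3/4}(\sech^{5/2}r)^{1/4}$, H\"older's inequality shows that
$(e^{t/4}P_t|\nh f|)^4$ is integrable over $t>0$. In both cases, \eqref{main}
fails for $\lambda=\vartheta_nK$.\qed

\subsection{Comparison with the Riemannian case}
For $\calV=0$, the results quoted in Section~\ref{sec:summary} remain valid with
all vertical terms equal to zero. The example above descends to $\mathbb H^n$. We
obtain the following statement.

\begin{corollary}
On a complete $n$-dimensional Riemannian manifold with $n\ge2$ and $\Ric\ge-K$,
where $K>0$, we have
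\[
|\nabla P_tf|\le C(n,K,\lambda)\,e^{\lambda t}P_t|\nabla f|,\qquad f\in\calA,\ t\ge0,
\]
for every $\lambda>\vartheta_nK$. Hyperbolic space shows that $\vartheta_n$
cannot be lowered.
\end{corollary}

The exponent $K$ in \eqref{BE} is thus the limit of the optimal exponents as
$n\to\infty$. Theorem~\ref{th:main} also shows that, within the class considered
here, the leaves have no influence on the optimal exponent.

\begin{remark}
Let $f\in\calA$ with $\inf f>0$. Inserting \eqref{main} into \eqref{entid} and
using the Cauchy--Schwarz inequality, we obtain a logarithmic Sobolev inequality
for the heat kernel measures. For every $\lambda>\vartheta_nK$,
\[
P_t(f\log f)-P_tf\log P_tf\le C\,\frac{e^{2\lambda t}-1}{2\lambda}\,
P_t\Big(\frac{|\nh f|^2}f\Big).
\]
We make no claim of optimality for the exponent in this inequality.
\end{remark}

\end{document}
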